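\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Ints}{\mathbb Z}
\newcommand{\Field}{\mathbb F}
\newcommand{\Zp}{\hat{\mathbb Z}_p}
\newcommand{\Ztwo}{\hat{\mathbb Z}_2}
\newcommand{\Qp}{\hat{\mathbb Q}_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\Mat}{\mathrm M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\minN}{\textup{min-\textsc{n}}}

\title[Permutation groups and a sharp lifting bound]
{Infinite permutation groups with arbitrary stabilisers
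and a sharp lifting bound for finite linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neumann, Praeger and Smith described the infinite permutation groups
whose infinite normal subgroups are all transitive, on the assumption
that a point stabiliser satisfies the minimal condition on normal
subgroups. We remove that assumption. If there are arbitrarily large
finite normal subgroups then there is still a regular abelian normal
$p$-subgroup, but stabilisers can be infinite and two new types appear.
We then take up their question about the modules of a finite group $H$
that come from divisible $p$-groups. If the Sylow $p$-subgroups of $H$
have order $p^n$, then a finite $\Field_pH$-module lifts to the $p$-adic
integers if and only if it lifts modulo $p^{n+1}$. This holds for every
prime, and it is best possible whenever $p^n\geq5$.
\end{abstract}

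\maketitle

\section{Introduction}\label{s:1}

Following Smith's classification \cite{Smith} of the primitive groups
with finite stabilisers, Neumann, Praeger and Smith \cite{NPS} studied
permutation groups in which every infinite normal subgroup is
transitive. Their standing hypothesis is that a stabiliser satisfies
\minN, the minimal condition on normal subgroups. Their main result
\cite[Theorems 1.2 and 1.4]{NPS} is a dichotomy. Either the group is
quasiprimitive modulo a finite normal subgroup, and that quotient has
one or two minimal normal subgroups, or it is the split extension of a
divisible abelian $p$-group of finite rank by a finite irreducible
group. Their proofs rest on the fact that the whole group inherits
\minN. Here we give the structure theorem with no hypothesis on
stabilisers. We also find the optimal form of a lifting criterion
that they proposed for finite stabilisers.

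\bigskip
{\sc Notation, assumptions and terminology}.
\begin{itemize}
\item
$G$ is an infinite subgroup of $\Sym(\Omega)$ whose infinite normal
subgroups are transitive, and $H:=G_\alpha$ for some $\alpha\in\Omega$.
Nothing is assumed about $H$. The Axiom of Choice is used freely.
\item
As in \cite{NPS}, $\Zp$ and $\Qp$ are the $p$-adic integers and numbers,
and $\Ints_{p^k}:=\Ints/p^k\Ints$.
\item
A module is {\it quasifinite\/} if it is infinite, it is the union of its
finite submodules, and all its proper submodules are finite. We call a
module for a group {\it strongly faithful\/} if each of its non-zero
quotient modules is faithful.
\end{itemize}

Each of the following examples shows something that \minN\ excludes.
That the last three satisfy our assumption is verified in \S\ref{s:3}.
In them $G:=M\rtimes H$, acting affinely on $\Omega:=M$.

\begin{exa}\label{Ex:free}
The free group of rank $2$ has a faithful highly transitive action
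\cite{McD}. In that action it is primitive, but it has no minimal normal
subgroup.
\end{exa}

\begin{exa}\label{Ex:SL}
Let $M:=(\Qp/\Zp)^r$ and $H:=\SL(r,\Ints)$, where $r\geq2$. Here $M$ is
divisible and $H$ is infinite.
\end{exa}

\begin{exa}\label{Ex:t}
Let $M:=\Field_p((t))/\Field_p[[t]]$ and let $H$ be the infinite cyclic
group generated by multiplication by $1+t$. There are arbitrarily large
finite normal subgroups, yet $M$ has exponent $p$.
\end{exa}

\begin{exa}\label{Ex:tree}
Let $H$ consist of all permutations of the set $\Zp$ that, for each
$i\geq1$, permute the residue classes modulo $p^{i(i+1)/2}$. Let $M$ be
the module of locally constant functions $\Zp\to\Field_p$. Here $H$ is
not linear of finite degree over any field.
\end{exa}

A quasiprimitive group (one whose non-trivial normal subgroups are
transitive) is said in \cite{NPS} to be of {\it affine\/} type if it has
an abelian regular minimal normal subgroup, of {\it monolithic\/} type if
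it has just one minimal normal subgroup and that is non-abelian, and of
{\it bilithic\/} type if it has exactly two. The first half of the
dichotomy changes only by admitting groups like Example~\ref{Ex:free}.
Its proof is a small adjustment of that in \cite{NPS}, and we include it
for completeness.

\begin{thm}\label{thm:bounded}
Suppose that the finite normal subgroups of $G$ have bounded order, and
let $K$ be the largest. Then $K$ is semi-regular, and $G/K$ acts
faithfully and quasiprimitively on the set of $K$-orbits with stabiliser
isomorphic to $H$. Either $G/K$ is of affine, monolithic or bilithic
type, and each of its non-trivial normal subgroups contains a minimal
one, or it has no minimal normal subgroup. In the last case all its
non-trivial normal subgroups have trivial centraliser and $H$ does not
satisfy \minN.
\end{thm}

The second half changes a good deal more.

\begin{thm}\label{thm:main}
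Suppose that $G$ has arbitrarily large finite normal subgroups, and let
$M$ be their union. Then $M$ is a countable abelian $p$-group for some
prime $p$, it is regular, and it lies in every infinite normal subgroup
of $G$. Thus $G=M\rtimes H$. Exactly one of the following holds.
\begin{itemize}
\item[\rm(a)]
$M\cong(\Qp/\Zp)^r$, and $H$ is a subgroup of $\GL(r,\Zp)$ that is
irreducible over $\Qp$.
\item[\rm(b)]
$M\cong(\Field_p((t))/\Field_p[[t]])^r$, and $H$ is a subgroup of
$\GL(r,\Field_p[[t]])$ that is irreducible over $\Field_p((t))$ and whose
$\Field_p$-span has the scalar $t$ in its closure.
\item[\rm(c)]
$M$ is a strongly faithful quasifinite $\Field_pH$-module and $\End_HM$
is a finite field.
\end{itemize}
Conversely, for every pair $(H,M)$ as in {\rm(a)}, {\rm(b)} or {\rm(c)},
the group $M\rtimes H$ acting on $M$ has arbitrarily large finite normal
subgroups and all its infinite normal subgroups are transitive.
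\end{thm}

The three cases are illustrated by Examples~\ref{Ex:SL}, \ref{Ex:t}
and~\ref{Ex:tree}. Our next theorem restricts the stabilisers, and
determines exactly which groups can be embedded in them.

\begin{thm}\label{thm:stabs}
Let $G$ be as in Theorem~{\rm\ref{thm:main}}.
\begin{itemize}
\item[\rm(i)]
$H$ embeds in a Cartesian product of countably many finite groups. Every
infinite normal subgroup of $H$ has finite quotients whose orders are
divisible by arbitrarily high powers of $p$.
\item[\rm(ii)]
In cases {\rm(b)} and {\rm(c)}, $H$ is infinite. In case {\rm(c)} it has
only finitely many finite conjugacy classes.
\item[\rm(iii)]
For each $p$ there is a group in case {\rm(c)} whose stabiliser contains
a copy of every Cartesian product of countably many finite groups.
\end{itemize}
\end{thm}

{\sc Remark~1}.\quad
A residually finite group with \minN\ is finite, so we recover
\cite[Theorem~1.4]{NPS}. The conclusion of that theorem in fact holds
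unless $H$ is an infinite residually finite group whose finite quotients
have unbounded $p$-part.

\medskip
{\sc Remark~2}.\quad
Quasifinite modules were introduced by Zaitsev. The idea of studying them
through their endomorphism rings, which we use in \S\ref{s:3}, belongs to
that theory, as do results on the groups that act on them; see
\cite{KOS,KS}. We prove the module-theoretic facts that we need, without
claiming that they are all new.

\bigskip
Now let $H$ be finite. The second theme of \cite{NPS} is the question of
which $\Field_pH$-modules $V$, of dimension $d$ say, have a
{\it divisible hull}. This is an $H$-module $A\cong(\Qp/\Zp)^d$ whose
$p$-torsion submodule $A[p]$ is isomorphic to $V$. (In \cite{NPS} the
action on $A$ is also required to be faithful. We omit this requirement,
which is automatic when $V$ is faithful.) A {\it $\Ints_{p^k}$-hull\/} is
defined in the same way with $(\Ints_{p^k})^d$ in place of
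$(\Qp/\Zp)^d$. These hulls exist precisely when the representation
$H\to\GL(d,\Field_p)$ lifts to $\GL(d,\Zp)$ or to $\GL(d,\Ints_{p^k})$
respectively. It is asked in \cite[\S4, Comment~1]{NPS} whether a
$\Ints_{p^2}$-hull guarantees a divisible hull. In general it does not,
and the correct exponent is as follows.

\begin{thm}\label{thm:lift}
Let $p$ be any prime and let $H$ be a finite group whose Sylow
$p$-subgroups have order $p^n$. A finite-dimensional $\Field_pH$-module
has a divisible hull if and only if it has a $\Ints_{p^{n+1}}$-hull.

For every prime power $p^n\geq5$ there is such a group with a faithful
module that has a $\Ints_{p^n}$-hull but no divisible hull.
\end{thm}

A lattice with irreducible reduction is irreducible over $\Qp$.
Therefore a faithful irreducible module for the finite group $H$ occurs
as $M[p]$ in Theorem~\ref{thm:main}(a) if and only if it lifts modulo
$p^{n+1}$.

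The classical method of averaging over $H$ and iterating, which goes back
to Maranda \cite{Mar}, needs a lift modulo $p^{2n+1}$, and we know of no
better general bound in the literature. Fournier-Facio \cite{FF} used a
cohomological form of that method to prove $p$-adic stability of finite
and virtually free groups. Th\'evenaz \cite{Th1,Th2} studied
representations over $\Ints_{p^k}$, in particular for $n=1$, a case for
which we claim no novelty. The finite groups all of whose modules lift
modulo $p^2$ are the subject of \cite{KL,KM}. Our gain comes from
replacing the iteration by a single series with factorial denominators.
Divided powers play a similar part in Fontaine's lifting lemma for finite
flat algebras \cite[Proposition~1.7]{Fon}. At the exponent $n+1$ the
series need not converge when $p=2$, so that prime requires a further
argument.

Theorem~\ref{thm:bounded} is proved in \S\ref{s:2},
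Theorems~\ref{thm:main} and~\ref{thm:stabs} in \S\ref{s:3}, and
Theorem~\ref{thm:lift} in \S\S\ref{s:4} and~\ref{s:5}.

\section{Proof of Theorem~\ref{thm:bounded}}\label{s:2}

Recall that a permutation group with a transitive centraliser is
semi-regular. The centraliser of a finite normal subgroup of $G$ is
normal and of finite index, hence transitive. So, as in \cite{NPS},
{\it every finite normal subgroup of $G$ is semi-regular}.

Let $K$ be the largest finite normal subgroup. The kernel of the action
on the $K$-orbits contains $K$ and is intransitive, so it is finite and
equals $K$. A stabiliser in this action is $HK/K\cong H$. Normal
subgroups properly containing $K$ are infinite, so $G/K$ is
quasiprimitive. We may now assume that $K=\{1\}$.

Suppose that some non-trivial normal subgroup $N$ has non-trivial
centraliser $C$. Both are transitive, so both are regular, and hence both
are minimal normal subgroups. A non-trivial normal subgroup that does not
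contain $N$ meets it trivially, so it lies in $C$ and equals $C$. Thus
$G$ is of affine type if $N=C$ and of bilithic type otherwise.

If there is no such $N$ then any two non-trivial normal subgroups meet
non-trivially. A minimal normal subgroup, if there is one, is then
non-abelian and lies in every non-trivial normal subgroup, so $G$ is of
monolithic type. If there is none then $G$ has a chain $N_1>N_2>\cdots$
of transitive normal subgroups. Since $N_i=(N_i\cap H)N_{i+1}$, the
groups $N_i\cap H$ decrease strictly, and $H$ does not satisfy \minN.
\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stabs}}\label{s:3}

In the first two lemmas $H$ is an arbitrary group. The argument with the
radical in the first is adapted from \cite[Lemma~4.1]{NPS}.

\begin{lem}\label{l:basic}
A quasifinite $H$-module $M$ is countable and indecomposable, has finite
socle, and is a $p$-group for some prime $p$. If $pM=0$ then $M$ is
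semisimple as a module for any finite normal subgroup of $H$, and $H$ is
infinite.
\end{lem}

\begin{proof}
The union of an infinite strictly ascending sequence of finite submodules
is infinite, so it is $M$. The sum of two proper submodules is finite, so
$M$ is indecomposable, and in particular it has just one primary
component. As $M$ is not simple it is not semisimple, so $\Soc M$ is
proper and therefore finite.

Suppose that $pM=0$. Let $L$ be a finite normal subgroup of $H$, let $J$
be the radical of $\Field_pL$, and let $M_i$ be the annihilator of $J^i$
in $M$, which is an $H$-submodule. The map $x\mapsto(xj)_{j\in J}$ sends
$M_{i+1}$ into a finite power of $M_i$ and has kernel $M_1$. If $M_1$
were finite then every $M_i$ would be finite, which is impossible as $J$
is nilpotent. So $M_1=M$, that is, $M$ is semisimple for $L$. Since it is
not semisimple for $H$, the group $H$ is infinite.
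\end{proof}

\begin{lem}\label{l:converse}
If $M$ is a strongly faithful quasifinite $H$-module then every infinite
normal subgroup of $M\rtimes H$ contains $M$.
\end{lem}

\begin{proof}
Let $N$ be a normal subgroup not containing $M$. Then $A:=N\cap M$ is a
finite submodule and $[M,N]\leq A$. So $NM\cap H$ acts trivially on
$M/A$, and is therefore trivial. Hence $N\leq M$, and $N=A$ is finite.
\end{proof}

Now let $G$ and $M$ be as in Theorem~\ref{thm:main}. Being a directed
union of semi-regular groups, $M$ is semi-regular. It is infinite and
normal, so it is regular, and $G=M\rtimes H$. An infinite normal subgroup
of $G$ inside $M$ is transitive and so equals $M$. This applies to
$C_M(K)$ for every finite normal subgroup $K$. Therefore $M$ is abelian,
and it is a quasifinite $H$-module.

Let $A$ be a proper submodule and let $L:=C_H(M/A)$. Then $LA$ is normal
in $G$ and has the finite orbit $\alpha A$. So it is finite and lies in
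$M$, whence $L=\{1\}$. Thus $M$ is strongly faithful. The first
assertions of the theorem now follow from the two lemmas.

\medskip
To separate the cases let $D:=\End_HM$. A non-zero element of $D$ has
finite kernel, hence infinite image, and so it is surjective. Suppose
that all such elements are also injective. Then $pM=0$ and $D$ is a
division ring, which acts faithfully on the finite non-zero module
$\Soc M$. So $D$ is a finite field and we have (c).

Otherwise choose $\tau\in D$ that is neither zero nor injective, taking
$\tau:=p$ if $pM\neq0$. Since $|\ker\tau^j|=|\ker\tau|^j$, the union of
these kernels is $M$. Let $\calO:=\Zp$ if $pM\neq0$, and
$\calO:=\Field_p[[t]]$, with $t$ acting as $\tau$, if $pM=0$. Let $\calF$
be the field of fractions of $\calO$. Then $M$ is a divisible torsion
$\calO$-module, so it is a direct sum of copies of $\calF/\calO$ (see
\cite{Kap}). As $\ker\tau$ is finite, $M\cong(\calF/\calO)^r$ with $r$
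finite, and $H\leq\GL(r,\calO)$. The map
\[
 U\mapsto(U+\calO^r)/\calO^r
\]
is a $\GL(r,\calO)$-equivariant bijection from the subspaces of $\calF^r$
to the divisible $\calO$-submodules of $M$, and the non-zero ones among
these are infinite. Hence $H$ is irreducible over $\calF$. This gives (a)
when $pM\neq0$.

When $pM=0$ we must choose $\tau$ more carefully. Let $B$ be the closure
of the $\Field_p$-span of $H$ in the matrix ring $\Mat(r,\calO)$. The
topology is that of pointwise convergence on the discrete set $M$, so it
does not depend on $\tau$. If $0\neq b\in B$ then $Mb$ is non-zero and
$\calO$-divisible, hence infinite. Thus $MJ=M$ for every non-zero ideal
$J$ of $B$, and so $B$ is a prime ring. It satisfies a polynomial
identity, and it is infinite by Lemma~\ref{l:basic}. A prime ring with a
polynomial identity whose centre is a field has finite dimension over
that field \cite{Row}. The centre of $B$, being an integral domain, must
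therefore be infinite. It lies in $D$ and preserves the finite group
$\ker\tau$, so it contains a non-zero element that annihilates
$\ker\tau$. Repeating the previous paragraph with this element in place
of $\tau$ we obtain (b).

The cases are mutually exclusive, because $pM\neq0$ only in (a) and $D$
is finite only in (c).

\medskip
By Lemma~\ref{l:converse}, for the converse it suffices to show that in
(a) and (b) the module $M$ is quasifinite and strongly faithful. Write
$\tau$ for $p$ or $t$ respectively. Then $M$ is the union of the finite
submodules $\ker\tau^j$. Let $N$ be an infinite $H$-submodule. It is an
$\calO$-submodule; in (b) this follows from the condition on $t$. Since
$M$ is Artinian over $\calO$, some $N\tau^j$ is divisible, and this is
non-zero because $\ker\tau^j$ is finite. Irreducibility gives
$N\tau^j=M$, so $N=M$. Finally, if $h\in H$ acts trivially on a non-zero
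quotient of $M$ then $M(h-1)$ is finite and $\calO$-divisible, so $h=1$.
This completes the proof of Theorem~\ref{thm:main}, and verifies
Examples~\ref{Ex:SL} and~\ref{Ex:t}.

\bigskip
We turn to Theorem~\ref{thm:stabs}. Write $M$ as the union of finite
submodules $0<A_1<A_2<\cdots$. Then $H$ embeds in $\prod\Aut A_i$. Since
$M$ is faithful and indecomposable, for $C\trianglelefteq H$ we have
\begin{equation}\label{e:split}
 \mbox{if $C_M(C)\neq0$ and $M=C_M(C)\oplus[M,C]$ then $C=\{1\}$.}
\end{equation}
Let $L\trianglelefteq H$, and suppose that the $p$-part of
$|L:C_L(A_i)|$ attains a maximum, at $i=j$ say. Then $C:=C_L(A_j)$
induces a $p'$-group on every $A_i$. By coprime action \eqref{e:split}
applies to $C$, and so $L$ is finite. This proves (i).

The first statement of (ii) is in Lemma~\ref{l:basic}. Assume (c), and
let $x\in H$ have finitely many conjugates. Some positive power $z$ of
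$x$ centralises all of them, so the conjugates $z_1,\ldots,z_s$ of $z$
commute with each other. The coefficients of $\prod(X-z_i)$, regarded as
endomorphisms of $M$, lie in the finite field $D$. So $z$ is algebraic
over $D$, and $x$ has finite order. By Dicman's Lemma any finitely many
finite conjugacy classes therefore generate a finite normal subgroup $L$.
Lemma~\ref{l:basic} and \eqref{e:split} show that $C_L(A_1)=\{1\}$, so
$|L|\leq|\Aut A_1|$. This proves (ii).

For (iii) take Example~\ref{Ex:tree}. Cutting $p$-adic expansions into
consecutive blocks of $1,2,3,\ldots$ digits we see that $H$ contains
$\prod_i\Sym(p^i)$, hence every Cartesian product of countably many
finite groups. The functions of period $p^{i(i+1)/2}$ form finite
submodules whose union is $M$. Under the translation $x\mapsto x+1$,
which lies in $H$, each of these is the regular module of a cyclic
$p$-group, and so is uniserial. Hence $M$ is quasifinite. If
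$1\neq h\in H$ then some residue class $U$ is disjoint from $Uh$, and
$h-1$ is injective on the functions supported in $U$. So $M(h-1)$ is
infinite, and $M$ is strongly faithful. By Lemma~\ref{l:converse},
$M\rtimes H$ is one of the groups of Theorem~\ref{thm:main}. It is not in
case (a) as $pM=0$. It is not in case (b), because for every prime $q$
the group $H$ has elementary abelian $q$-subgroups of unbounded rank and
so is not linear. \qed

\section{Proof of Theorem~\ref{thm:lift}: sharpness and odd primes}
\label{s:4}

From now on $H$ is finite and groups act on modules on the left. If $A$
is a divisible hull then $A[p^k]$ is a $\Ints_{p^k}$-hull, so one
implication in the theorem is clear. The following example proves its
last assertion.

\begin{exa}\label{Ex:sharp}
Let $q:=p^n\geq5$ and $H:=\AGL(1,q)$, whose Sylow $p$-subgroup has
order~$q$. In the natural permutation module $(\Ints_q)^q$ the constant
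vectors have coordinate sum $0$. Let $X$ be the module of vectors of sum
$0$ modulo the constants. It is free of rank $q-2$ over $\Ints_q$, so it
is a $\Ints_{p^n}$-hull of $V:=X/pX$.

Suppose that $g\in H$ moves the point $a$ to $b\neq a$, and choose
$c\neq a,b$. In the standard basis $(g-1)(e_a-e_c)$ has coefficient $1$
at $b$ and at most four non-zero coordinates, so it is not constant
modulo $p$. Thus $V$ is faithful. The $q-1$ non-trivial characters of the
translation group are conjugate under $H$, so a faithful representation
in characteristic $0$ has degree at least $q-1$ (compare
\cite[Example~4.9]{NPS}). Hence $V$ has no divisible hull.
\end{exa}

The remaining implication depends on a form of Hensel's Lemma. We write
$v_p$ for the $p$-adic valuation.

\begin{lem}\label{l:hensel}
Let $I$ be an ideal of a commutative $\Zp$-algebra $S$, let $m$ be a
positive integer, and let $\xi$ be a $\Zp$-linear derivation of $S$ with
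\[
 \xi S\subseteq I,\qquad(\xi-m)I\subseteq I^2.
\]
Let $\varphi:S\to\Zp$ be an algebra homomorphism with
$\varphi(I)\subseteq p^k\Zp$, where $e:=k-v_p(m)>1/(p-1)$. Then there is
an algebra homomorphism $\psi:S\to\Zp$ such that $\psi(I)=0$ and
$\psi(a)\equiv\varphi(a)-\varphi(\xi a)/m\pmod{p^{e+1}}$ for all
$a\in S$.
\end{lem}

\begin{proof}
By the product rule $(\xi-jm)I^j\subseteq I^{j+1}$ for all $j\geq0$. Put
$\xi_0:=1$ and $\xi_{j+1}:=(\xi-jm)\xi_j$. Induction on $j$ gives
\[
 \xi_jS\subseteq I^j,\qquad
 \xi_j(ab)=\sum_{i=0}^j\binom ji\xi_i(a)\,\xi_{j-i}(b).
\]
Define
\[
 \psi(a):=\sum_{j\geq0}\frac{(-1)^j\varphi(\xi_ja)}{j!\,m^j}.
\]
For $j\geq1$ we have $v_p(j!)\leq(j-1)/(p-1)$, so term $j$ has valuation
at least
\[
 je-v_p(j!)\geq e+(j-1)\Bigl(e-\frac1{p-1}\Bigr).
\]
This tends to infinity and exceeds $e$ for $j\geq2$. So the series
converges in $\Zp$ and the stated congruence holds. Clearly $\psi$ is
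linear and $\psi(1)=1$, and the formula for $\xi_j(ab)$ shows that $\psi$
is multiplicative. By induction on $J$, the sum of the terms with
$j\leq J$ is
\[
 \frac{(-1)^J\varphi\bigl((\xi-Jm)\cdots(\xi-2m)(\xi-m)a\bigr)}{J!\,m^J}.
\]
If $a\in I$ then the numerator lies in $\varphi(I^{J+1})$, so these sums
tend to $0$.
\end{proof}

For use in \S\ref{s:5} we apply the lemma to virtually free groups rather
than just finite ones. Let $F$ be a free group of finite rank and $R$ a
normal subgroup such that $F/R$ has a free (possibly trivial) subgroup
$F_0/R$ of finite index $m$. Let $F$ act on $R/R'$, written additively,
by conjugation. There is then a crossed homomorphism
\begin{equation}\label{e:Delta}
 \Delta:F\to R/R'\quad\mbox{with}\quad
 \Delta(r)=m\cdot rR'\ \mbox{ for all $r\in R$}.
\end{equation}
Indeed, $F_0/R'$ splits over $R/R'$, which gives a crossed homomorphism
$\Delta_0:F_0\to R/R'$ with $\Delta_0(r)=rR'$. Take $\Delta$ to be its
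corestriction
\[
 \Delta(w):=\sum_t t\,\Delta_0(t^{-1}w\,t_w),
\]
where $t$ runs over a left transversal of $F_0$ and $t_w$ represents
$w^{-1}tF_0$.

\begin{thm}\label{thm:vfree}
With this notation let $\rho:F\to\GL(d,\Zp)$ be a homomorphism with
$\rho(r)\equiv1\pmod{p^k}$ for all $r\in R$, where
$e:=k-v_p(m)>1/(p-1)$. Define $\gamma:R/R'\to\Mat(d,\Field_p)$ by
reducing $(\rho(r)-1)/p^k$ modulo $p$. Then there is a homomorphism
$\rho_1:F\to\GL(d,\Zp)$, trivial on $R$, such that
\[
 \rho_1(w)\equiv\Bigl(1-\frac{p^k}m\,\gamma(\Delta w)\Bigr)\rho(w)
 \pmod{p^{e+1}}\qquad(w\in F).
\]
In particular $\rho_1\equiv\rho\pmod{p^e}$.
\end{thm}

\begin{proof}
Assign to each free generator $x_i$ a $d\times d$ matrix $X_i$ of
indeterminates. Let $S$ be the polynomial ring over $\Zp$ in these
indeterminates, with every $\det X_i$ inverted. Define
$\Phi:F\to\GL(d,S)$ by $x_i\mapsto X_i$, and $\varphi:S\to\Zp$ by
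$X_i\mapsto\rho(x_i)$. Let $I$ be the ideal generated by the entries of
$\Phi(r)-1$ for $r\in R$, so that $\varphi(I)\subseteq p^k\Zp$.

The group $F$ acts on $\Mat(d,I/I^2)$ by conjugation through $\Phi$, and
$r\mapsto\Phi(r)-1$ induces an $F$-homomorphism
$\kappa:R/R'\to\Mat(d,I/I^2)$. Choose $B_i\in\Mat(d,I)$ representing
$\kappa(\Delta x_i)$, and let $\xi$ be the derivation of $S$ given
entrywise by $\xi X_i=B_iX_i$. Then $\xi S\subseteq I$. The map
$w\mapsto(\xi\Phi(w))\Phi(w)^{-1}$ is a crossed homomorphism. Modulo
$I^2$ it agrees with $\kappa\Delta$ on the generators, hence everywhere:
\begin{equation}\label{e:xi}
 \xi\Phi(w)\equiv\kappa(\Delta w)\,\Phi(w)\pmod{I^2}.
\end{equation}
By \eqref{e:Delta}, $\xi(\Phi(r)-1)\equiv m(\Phi(r)-1)\pmod{I^2}$ for
$r\in R$. So $\xi-m$ maps the generators of $I$ into $I^2$, and since
$\xi S\subseteq I$ it maps all of $I$ into $I^2$. Take $\psi$ from
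Lemma~\ref{l:hensel} and put $\rho_1:=\psi\Phi$. This is trivial on $R$.
The congruence follows from \eqref{e:xi}, because
$\varphi(I^2)\subseteq p^{k+1}\Zp$.
\end{proof}

Now let $p$ be odd and let $V$ have a $\Ints_{p^{n+1}}$-hull. Write
$H=F/R$, and lift the matrices of the free generators arbitrarily from
$\Ints_{p^{n+1}}$ to $\Zp$. Theorem~\ref{thm:vfree} applies with $m=|H|$,
$k=n+1$ and $e=1$, and $\rho_1$ lifts $V$ to $\Zp$. This proves
Theorem~\ref{thm:lift} for odd $p$.

\section{Proof of Theorem~\ref{thm:lift}: the prime $2$}\label{s:5}

We first dispose of cyclic Sylow subgroups. The last step of the proof is
the one used for cyclic $2$-groups in \cite{KL,KM}.

\begin{lem}\label{l:cyclic}
If $H$ has cyclic Sylow $2$-subgroups then every finite-dimensional
$\Field_2H$-module $V$ lifts to $\Ztwo$.
\end{lem}

\begin{proof}
By Burnside's Transfer Theorem $H=O\rtimes\langle x\rangle$, where $|O|$
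is odd and $x$ is a $2$-element. The ring $\Ztwo O$ is a product of
matrix rings $\Mat(r,W)$, where $W$ is unramified over $\Ztwo$ and $r$,
being a character degree of $O$, is odd. We may take $V$ indecomposable.
It is then induced from $\epsilon V$, as a module for the stabiliser of
some primitive central idempotent $\epsilon$ of $\Ztwo O$. Induction
commutes with reduction, so we may assume that $H$ fixes $\epsilon$ and
$V=\epsilon V$.

Let $A:=\epsilon\Ztwo O=\Mat(r,W)$ and $B:=\epsilon\Ztwo H$. Suppose that
$x$ acts on $W$ with order $s$ and fixed ring $W_0$, and let $x$ have
order $s\ell$. Then $x^s$ acts on $A$ as conjugation by a unit $a$, and
$a^\ell$ is a scalar $w$. Since $w^r=(\det a)^\ell$ and $r$ is prime to
$\ell$, the unit $w$ is an $\ell$th power. So we can scale $a$ to make
$a^\ell=1$. Then $\det a$ is an $\ell$th root of unity, and scaling by
such a root we can also make $\det a=1$. These two conditions determine
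$a$, so $x$ commutes with $a$. Hence $z:=x^sa^{-1}$ is central in $B$ and
$z^\ell=1$.

Now $B=\bigoplus_{i<s,\,j<\ell}Ax^iz^j$ is free of rank $(rs)^2$ over the
central complete local ring $Z:=W_0[z]\cong W_0[X]/(X^\ell-1)$. Modulo
$(2,z-1)$ it becomes $\bigoplus_{i<s}(A/2A)x^i$. This is central simple
over $W_0/2W_0$, because the $x^i$ induce distinct automorphisms of
$W/2W$. Being finite, it is a full matrix algebra. Lifting matrix units
gives $B\cong\Mat(rs,Z)$.

It therefore suffices to lift the indecomposable $Z/2Z$-modules. These
are $(W_0/2W_0)[X]/(X-1)^i$ for $1\leq i\leq\ell$. The cyclotomic factors
of $X^\ell-1$ have degrees $1,1,2,4,\ldots$, so $X^\ell-1$ has a monic
divisor $f$ of degree $i$, and $W_0[X]/(f)$ is a lift.
\end{proof}

For the rest of the proof the Sylow $2$-subgroups of $H$ are not cyclic,
so $n\geq2$. We shall use Theorem~\ref{thm:vfree} to deal with a subgroup
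of order $2^{n-1}$, and an idempotent in an induced module to deal with
the last factor $2$. The idempotent comes from the following nilpotency
statement.

Let $F$ be free on symbols $[g]$ for $g\in H$, let $R$ be the kernel of
the natural map $F\to H$, and let $Y:=R/R'R^2$, an $\Field_2H$-module.

\begin{lem}\label{l:nil}
Let $V$ be a finite-dimensional $\Field_2H$-module with no non-zero
projective summand. If $\gamma:Y\to\End V$ is an $H$-homomorphism and
$\eta\in Y$ is fixed by $H$, then $\gamma(\eta)$ is nilpotent.
\end{lem}

\begin{proof}
The exact sequence
$0\to Y\to(\Field_2H)^{|H|}\to\Field_2H\to\Field_2\to0$ gives, for every
$Q\leq H$, isomorphisms
\[
 Y^Q/\Tr_1^QY=\hat H^0(Q,Y)\cong\hat H^{-2}(Q,\Field_2)\cong Q/Q'Q^2.
\]
Under these, relative traces correspond to the maps induced by inclusion
of subgroups, and restrictions correspond to transfers (see
\cite[Chapters II, III, VI]{Brown}). Since $H/H'H^2$ is generated by
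images of $2$-elements, $\eta=\sum_i\Tr_{Q_i}^H(a_i)$, where the $Q_i$
are cyclic $2$-subgroups, possibly trivial, and $a_i\in Y^{Q_i}$.

We claim that the transfer $H/H'H^2\to Q/Q^2$ is zero for every cyclic
$2$-subgroup $Q$. Inside a Sylow subgroup choose $Q\leq P_1<P_2$ with
$P_1$ cyclic, $P_2$ not cyclic and $|P_2:P_1|=2$. The transfer
$P_2\to P_1$ sends $g\in P_1$ to the product of $g$ and a conjugate of
$g$, which is an even power of $g$. It sends $g\notin P_1$ to $g^2$,
which does not generate $P_1$. So its image lies in $P_1^2$, and the
claim follows by transitivity of transfer. Thus $\eta\in\Tr_1^{Q_i}Y$ for
each $i$.

Put $y:=\gamma(\eta)\in\End_HV$ and write $y=\Tr_1^{Q_i}(y_i)$. Then
\[
 y^2=\sum_i\Tr_{Q_i}^H(\gamma(a_i)\,y)=\sum_i\Tr_1^H(\gamma(a_i)\,y_i).
\]
So the idempotent power of $y$ lies in the ideal $\Tr_1^H(\End V)$ of the
finite ring $\End_HV$. By Higman's criterion its image is a projective
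summand of $V$, and hence is zero.
\end{proof}

Now let $V$ have a $\Ints_{2^{n+1}}$-hull $X$. Suppose that
$V=V'\oplus P$ with $P$ projective. Then $P$ lifts to a projective
$\Ztwo H$-module $\tilde P$, and its inclusion in $X/2X$ lifts to a map
$\tilde P/2^{n+1}\tilde P\to X$. This is a split injection of
$\Ints_{2^{n+1}}$-modules, so its cokernel is a $\Ints_{2^{n+1}}$-hull of
$V'$. We may therefore assume that $V$ has no non-zero projective
summand. Choose $\rho:F\to\GL(d,\Ztwo)$ affording $X$ modulo $2^{n+1}$.
Reducing $(\rho(r)-1)/2^{n+1}$ modulo $2$ gives an $H$-homomorphism
$\gamma:Y\to\End V$.

\medskip
{\it Step\/} 1: {\it a partial lift}.\quad
Fix $N\leq H$ of order $2^{n-1}$, so that $\mu:=|H:N|$ is twice an odd
number. Let $R_0\leq R$ be the normal subgroup of $F$ defined by the
relations
\[
 [xg]=[x][g],\qquad[gx]=[g][x]\qquad(x\in N,\ g\in H).
\]
Then $F/R_0$ is a multiple HNN extension of $N$. It has one stable letter
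$[g]$ for each double coset $NgN\neq N$, and this letter conjugates
$N\cap g^{-1}Ng$ into $N$ as $g$ does. Two free actions of a finite group
on the same finite set are conjugate, so the regular action of $N$
extends to $F/R_0$. A point stabiliser has index $2^{n-1}$ and meets
every conjugate of $N$ trivially, so it is free \cite{Serre}.

Apply Theorem~\ref{thm:vfree} to $F/R_0$, with $m=2^{n-1}$, $k=n+1$ and
$e=2$, and put $\sigma(g):=\rho_1([g])$. Then $\sigma$ affords $V$ modulo
$2$, and
\begin{equation}\label{e:equiv}
 \sigma(xg)=\sigma(x)\sigma(g),\qquad\sigma(gx)=\sigma(g)\sigma(x)
 \qquad(x\in N,\ g\in H).
\end{equation}
Let $u:F\to Y$ be the crossed homomorphism $\Delta$ followed by the
natural map $R_0/R_0'\to Y$. Its restriction to $R$ is an $F$-equivariant
homomorphism, which vanishes on $R_0$ because $m$ is even. Hence
$c(g,h):=u([g][h][gh]^{-1})$ is a $2$-cocycle on $H$ with
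\[
 c(xg,h)=x\,c(g,h),\qquad c(gx,h)=c(g,xh)\qquad(x\in N).
\]
As $n+1\geq3$, $\rho$ is trivial on $R$ modulo $8$. The congruence in
Theorem~\ref{thm:vfree}, for $w=[g][h][gh]^{-1}$, therefore gives
\begin{equation}\label{e:mod8}
 \sigma(g)\sigma(h)\equiv\bigl(1+4\gamma(c(g,h))\bigr)\sigma(gh)\pmod8.
\end{equation}

In all the sums below $g$ and $z$ run over a right transversal of $N$.
Define
\[
 \eta:=\sum_{g,z}g^{-1}c(gz^{-1},z)\in Y.
\]
Each term depends only on $Ng$ and $Nz$, so for $h\in H$ we may replace
$g,z$ by $gh,zh$. Together with the cocycle identity this gives
\begin{align*}
 h\eta-\eta&=\sum_{g,z}g^{-1}\bigl(c(gz^{-1},zh)-c(gz^{-1},z)\bigr)\\
 &=\sum_{g,z}\bigl(g^{-1}c(g,h)-z^{-1}c(z,h)\bigr)=0.
\end{align*}
By Lemma~\ref{l:nil}, $\gamma(\eta)$ is nilpotent.

\medskip
{\it Step\/} 2: {\it an endomorphism of the induced module}.\quad
Let $L:=\Ztwo^{\,d}$ and
\[
 U:=\{f:H\to L\mid f(xg)=\sigma(x)f(g)\mbox{ for all $x\in N$, $g\in H$}\},
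\]
with $H$ acting by right translation. By \eqref{e:equiv} there are
well-defined linear maps $\iota:L\to U$, $\pi:U\to L$ and $T:U\to U$
given by
\[
 (\iota v)(h):=\sigma(h)v,\quad
 \pi f:=\sum_z\sigma(z)^{-1}f(z),\quad
 (Tf)(h):=\sum_z\sigma(hz^{-1})f(z).
\]
The map $T$ commutes with $H$, the map $\iota$ is an $H$-homomorphism
modulo $2$, and $\pi\iota=\mu$. By \eqref{e:mod8}, $T=\iota\pi+4B$ for
some linear map $B:U\to U$, and
\begin{equation}\label{e:y}
 \pi B\iota=\frac14\sum_{g,z}\sigma(g)^{-1}
 \bigl(\sigma(gz^{-1})\sigma(z)-\sigma(g)\bigr)
 \equiv\gamma(\eta)\pmod2.
\end{equation}

We have $U=\iota L\oplus C$, where $C:=\{f\in U\mid f(1)=0\}$. The
lattice
\[
 \Lambda:=\iota L+2U=\iota L\oplus2C
\]
is $H$-invariant and $\Lambda/2U\cong V$. For $v\in L$ and $f\in C$,
\[
 \tfrac12T(\iota v)=\tfrac\mu2\,\iota v+2B\iota v,\qquad
 \tfrac12T(2f)=\iota\pi f+4Bf.
\]
So $\frac12T$ is an $H$-endomorphism of $\Lambda$. On the vector space
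$\Lambda/2\Lambda=V\oplus2C/4C$ it induces
\[
 \theta=\begin{pmatrix}1&b\\ b'&0\end{pmatrix},
\]
where $b$ comes from $2f\mapsto\pi f$ and $b'$ from the $C$-component of
$2B\iota$. Since $\pi\iota\equiv0\pmod2$, \eqref{e:y} shows that
$bb'=\gamma(\eta)$. Hence both $bb'$ and $b'b$ are nilpotent.

\medskip
{\it Step\/} 3: {\it the lift}.\quad
Put $\nu:=\theta^2-\theta=\mathrm{diag}(bb',b'b)$. Then
\[
 \theta^{2^j}=\theta+\nu+\nu^2+\nu^4+\cdots+\nu^{2^{j-1}}.
\]
For large $j$ this is a fixed idempotent $\varepsilon$, whose first
diagonal block is unipotent and whose second is nilpotent. The first fact
shows that the image of $\varepsilon$ projects onto $V$. The second shows
that $1-\varepsilon$ has rank at least $\dim 2C/4C$, so that
$\varepsilon$ has rank at most $d$. Therefore the $H$-homomorphism
$\Lambda/2\Lambda\to\Lambda/2U\cong V$ maps the image of $\varepsilon$
isomorphically onto $V$. The powers $(\frac12T)^{2^j}$ converge to an
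idempotent of $\End_H\Lambda$ that lifts $\varepsilon$. Its image is a
$\Ztwo H$-lattice whose reduction is $V$. This completes the proof of
Theorem~\ref{thm:lift}. \qed

\bigskip
{\sc Comment~1}.\quad
The question in \cite{NPS} about $\Ints_{p^2}$-hulls thus has a positive
answer when $p^2$ does not divide $|H|$, and a negative answer in general
for every $p$. Irreducibility does not help. The modules $X$ and $V$ of
Example~\ref{Ex:sharp} are also modules for $\Sym(q)$, and for that group
$V$, the heart of the permutation module, is well known to be
irreducible.

\bigskip
{\sc Comment~2}.\quad
Two things are not settled here. We have not decided whether the exponent
$n+1$ can be lowered when $p^n$ is $3$ or $4$; when $p^n=2$ it can, by
Lemma~\ref{l:cyclic}. Also, case (c) of Theorem~\ref{thm:main} is
characterised by a condition on the module. Theorem~\ref{thm:stabs}
identifies the subgroups of the stabilisers that occur there, but we do
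not have a list of those stabilisers as abstract groups.

\end{document}
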